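\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\seg}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Short Proof of the Tower Lower Bound\\ for Timing Extensive-Form Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Players who own a clock can learn something from the moments at which they are asked to move. Jakobsen, S{\o}rensen and Conitzer proved that for every $r$ there is a game, with $16r+3$ players and at most $3r$ nodes per player in each history, in which keeping this leak below a small $\epsilon$ takes time at least a tower of $r$ twos with $1/\epsilon$ on top. We give a short, self-contained proof. It rests on the observation that the Cole--Vishkin colouring of tuples can be made alternately increasing and decreasing in its arguments. The lower bound then follows from one deterministic inequality and one averaging step. Our game has only $r+3$ players, with $r+2$ nodes each per history. We also show that two players suffice for towers of every height.
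\end{abstract}

\section{Introduction}

An extensive-form game prescribes what each player knows when she moves. To run the game we must also decide when each move happens, and the schedule may tell a player more than her information set does. Randomizing the schedule reduces this leak. How long must the schedule be if the leak is to be at most $\epsilon$?

Jakobsen, S{\o}rensen and Conitzer~\cite{JSC} posed this question and showed that every game can be scheduled with an arbitrarily small leak. Their main result is that the time required can be enormous. Write $\exp_2^0(x)=x$ and $\exp_2^{r+1}(x)=2^{\exp_2^r(x)}$. For every $r\geq 1$ they construct a game with $16r+3$ players, and at most $3r$ nodes per player per history, that needs time at least $\exp_2^r(1/\epsilon)$ for all sufficiently small $\epsilon$~\cite[Corollary 18]{JSC}. Their proof is an induction over relaxed schedules called agendas. Each step adds sixteen players to force the gaps in the schedule to grow or shrink rapidly with high probability. It then conditions on this event and on the direction of growth, takes logarithms, and checks that the result is a relaxed schedule with new error parameters.

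Towers also arise in a related problem, in which one wants random integers $X_1<\dots<X_n$ such that the tuple left after deleting one of them says little about which was deleted. Jakobsen~\cite{NoF} proved that the tower needed there has height $n-2$. Gravin, Sun and Tang~\cite{GST} obtained tower bounds for the closely related die-guessing game. Those lower bounds do not directly apply to games: the tuples being compared there overlap, whereas different players never share a node.

We use a score that a player can compute from her own times, and that is monotone in each of them. Monotonicity lets us replace overlapping tuples by disjoint ones at no cost. The only induction is the four-line construction of the score, and it involves no probability.

Several ingredients are borrowed. Games without choices, roles dealt by Chance, and words with separators all come from~\cite{JSC}, and our words extend two small examples found there. The score is the iterated colour reduction of Cole and Vishkin~\cite{CV}, which properly colours the shift graphs of Erd\H{o}s and Hajnal~\cite{EH}. We apply it to the most significant differing bit, the quantity used in the Erd\H{o}s--Hajnal stepping-up lemma (see~\cite{CFS}). Pudl\'ak, R\"odl and Wesley~\cite{PRW} use shift graph colourings to bound Ramsey numbers, and they too pass from a tuple to its shift through intermediate subsets. What we add is the monotonicity of the colouring and a game that exploits it. No result of these papers is assumed below.

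\subsection{Motivating example}

Suppose Chance deals the roles $1,2,3$ to three players, who then move in the order
\[2|33|11|2.\]
The bars are dummy nodes, played at times $s_1<s_2<s_3$. Assume that all times are integers in $[0,2^L)$. A player who moves at times $a<b$ gives herself the score $h(a,b)$, the least $h$ such that a dyadic interval of length $2^h$ contains both $a$ and $b$.

The score of role $2$ is at least $h(s_1,s_3)$. The scores of roles $3$ and $1$ are at most $h(s_1,s_2)$ and $h(s_2,s_3)$. These last two numbers are at most $h(s_1,s_3)$, and one of them is smaller, because $s_2$ lies in one of the two halves of the smallest dyadic interval containing $s_1$ and $s_3$. So, whatever the schedule, twice the score of role $2$ exceeds the sum of the other two scores by at least $1$. But scores lie in $[0,L]$, so if the leak is at most $\epsilon$, then the expected scores of any two roles differ by at most $L\epsilon$. Hence $L\geq 1/(2\epsilon)$, and exponential time is needed.

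The general proof is the same, with $n$ roles and a score whose range is an $(n-2)$-fold logarithm of the available time.

\subsection{Our contribution}

Section~\ref{sec:defs} recalls the definitions and Section~\ref{sec:score} constructs the score. In Section~\ref{sec:lower} we prove the lower bound of~\cite{JSC}, with fewer players and no more nodes per player (Corollary~\ref{coro:main}). This completes the main argument. Section~\ref{sec:variants} draws two further consequences: a tower lower bound for two-player games, and the agenda form of the bound in~\cite{JSC}.

\section{$\epsilon$-timings}\label{sec:defs}

We use the model of~\cite{JSC}. The total variation distance of two discrete random variables is
\[\delta(X,Y)=\sum_x\max\bigl(\Pr(X=x)-\Pr(Y=x),0\bigr).\]
If $f$ takes values in $[0,R]$, then expanding the expectations gives
\begin{equation}\label{eq:tv}
|\E f(X)-\E f(Y)|\leq R\,\delta(X,Y).
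\end{equation}

\begin{defi}
A \emph{deterministic timing} of a game gives each node a non-negative real time, which exceeds the time of its parent by at least $1$. A \emph{timing} is a discrete probability distribution on deterministic timings. The \emph{timing information} at a player's node $v$ is the tuple of times of her nodes on the path from the root to $v$, including $v$. In an \emph{$\epsilon$-timing}, the timing information at any two nodes of one information set has total variation distance at most $\epsilon$. A timing \emph{uses time at least $N$} if, with positive probability, some node has time at least $N$.
\end{defi}

We write $[n]=\{1,\dots,n\}$ and $\seg{N}=\{0,\dots,N-1\}$. For a tuple $s$, we let $s_{-i}$ be $s$ with its $i$th entry deleted. The words increasing and decreasing are meant in the weak sense.

\section{An alternating score}\label{sec:score}

\begin{defi}
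A function of $k$ integers is \emph{alternating} if it is increasing in each odd-numbered argument and decreasing in each even-numbered argument.
\end{defi}

\begin{lemm}\label{lemm:step}
For every integer $L\geq1$ there is an alternating function $d\colon\seg{2^L}^2\to\seg{2L+1}$ such that $d(a,b)\neq d(b,c)$ whenever $a\neq b$ and $b\neq c$.
\end{lemm}
\begin{proof}
Let $h(a,b)\in\{0,\dots,L\}$ be the least $h\geq 0$ such that $a$ and $b$ lie in a common dyadic interval $[m2^h,(m+1)2^h)$, $m\in\mathbb{Z}$. Put
\[d(a,b)=L+\sgn(a-b)\,h(a,b).\]
Moving $a$ away from $b$, in either direction, cannot decrease $h(a,b)$. So $d$ is increasing in $a$. Since $d(a,b)=2L-d(b,a)$, it is decreasing in $b$.

Suppose that $a\neq b$, $b\neq c$ and $d(a,b)=d(b,c)$. Then $a-b$ and $b-c$ have the same sign, and $h(a,b)=h(b,c)=h\geq1$. Thus $a$, $b$ and $c$ lie in one dyadic interval of length $2^h$, with $b$ in one half and both $a$ and $c$ in the other. But then $a-b$ and $b-c$ have opposite signs, a contradiction.
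\end{proof}

Iterating $d$ gives the score. The factor $4$ below is there only to make the ranges fit.

\begin{lemm}\label{lemm:score}
For all integers $k\geq1$ and $q\geq3$ there is an alternating function
\[F\colon\seg{4\exp_2^{k-1}(q)}^k\to\seg{4q}\]
such that $F(x_1,\dots,x_k)\neq F(x_2,\dots,x_{k+1})$ whenever $x_1<\dots<x_{k+1}$.
\end{lemm}
\begin{proof}
We use induction on $k$. For $k=1$ take $F(x)=x$. For $k>1$, let $G$ be the function for the parameters $k-1$ and $2^q$. Its arguments range over $\seg{4\exp_2^{k-1}(q)}$ and its values lie in $\seg{2^{q+2}}$. Take $d$ from Lemma~\ref{lemm:step} with $L=q+2$, and put
\[F(x_1,\dots,x_k)=d\bigl(G(x_1,\dots,x_{k-1}),\,G(x_2,\dots,x_k)\bigr).\]
The values of $F$ are at most $2q+4<4q$.

For odd $j$, raising $x_j$ can only raise the first argument of $d$ and lower the second, so it can only raise $F$. For even $j$ the directions are reversed. Hence $F$ is alternating.

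Finally, let $x_1<\dots<x_{k+1}$, and let $a,b,c$ be the values of $G$ on the three consecutive windows of length $k-1$. By induction $a\neq b$ and $b\neq c$. So $F(x_1,\dots,x_k)=d(a,b)\neq d(b,c)=F(x_2,\dots,x_{k+1})$.
\end{proof}

\section{Lower bound for timing of games}\label{sec:lower}

From now on $n\geq2$ and $q\geq3$ are integers, $N=4\exp_2^{n-2}(q)$, and
\[F\colon\seg{N}^{n-1}\to\seg{4q}\]
is the function of Lemma~\ref{lemm:score} with $k=n-1$. The next lemma is the general form of the inequality in the motivating example.

\begin{lemm}\label{lemm:zigzag}
Let $s_1<\dots<s_n$ be in $\seg{N}$. Let $t^1,\dots,t^n\in\seg{N}^{n-1}$ satisfy
\begin{equation}\label{eq:sides}
t^i_j\geq (s_{-i})_j\ \text{ if $i+j$ is even},\qquad
t^i_j\leq (s_{-i})_j\ \text{ if $i+j$ is odd}.
\end{equation}
Then
\[\sum_{i=1}^{n-1}(-1)^{i+1}\bigl(F(t^i)-F(t^{i+1})\bigr)\geq1.\]
\end{lemm}
\begin{proof}
As $F$ is alternating, \eqref{eq:sides} gives $F(t^i)\geq F(s_{-i})$ for odd $i$ and $F(t^i)\leq F(s_{-i})$ for even $i$. So the $i$th term of the sum is at least
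\[(-1)^{i+1}\bigl(F(s_{-i})-F(s_{-(i+1)})\bigr).\]
This quantity is non-negative, because $s_{-i}$ is obtained from $s_{-(i+1)}$ by raising the $i$th entry from $s_i$ to $s_{i+1}$. It therefore equals $|F(s_{-i})-F(s_{-(i+1)})|$. By the triangle inequality, the sum is at least $|F(s_{-1})-F(s_{-n})|$. This is a nonzero integer by Lemma~\ref{lemm:score}.
\end{proof}

We now write down a game whose order of play enforces~\eqref{eq:sides}.

\begin{defi}\label{defi:game}
The word $W_n$ is built from a row of $n$ separators ``$|$'' as follows. For each $i\in[n]$ and $j\in[n-1]$, take the $j$th of the separators other than the $i$th. Put a letter $i$ in the gap to its right if $i+j$ is even, and in the gap to its left if $i+j$ is odd. The two ends of the row count as gaps, and the order of letters within a gap is arbitrary.

The game $\Gamma_n$ has players $1,\dots,n$. At the root, Chance picks $c\in[n]$ uniformly, and player $p$ receives the \emph{role} $i\in[n]$ with $i\equiv p+c\pmod n$. Play continues along a path with one single-child node for each symbol of $W_n$, followed by a leaf. A letter $i$ is a node of the player with role $i$, and a separator is a Chance node. For each $p$ and $j$, the $j$th nodes of player $p$ in the $n$ histories form an information set. Payoffs are arbitrary.
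\end{defi}

The game has perfect recall, and each player has $n-1$ nodes in each history. The first few words are
\[W_2=2||1,\qquad W_3=2|33|11|2,\qquad W_4=24|33|1441|22|13.\]
Here $W_3$ and $W_4$ are the agendas of Lemmas 14 and 15 in~\cite{JSC}.

For fixed $i$, the gap chosen in Definition~\ref{defi:game} never moves left as $j$ grows. So the $j$th occurrence of $i$ in $W_n$ comes after the $j$th separator other than the $i$th if $i+j$ is even, and before it if $i+j$ is odd.

\begin{theo}\label{theo:main}
If $\epsilon\leq\frac{1}{4(n-1)q}$, then every $\epsilon$-timing of $\Gamma_n$ uses time at least $4\exp_2^{n-2}(q)$.
\end{theo}
\begin{proof}
Suppose that in some $\epsilon$-timing all times are less than $N$. Round them down. They then lie in $\seg{N}$ and still increase strictly along each history.

Player $p$ has role $i$ in exactly one history. Let $e(p,i)$ be the expected value of $F$ on her $n-1$ rounded times in that history. These times are a function of the timing information at her last node, and her last nodes form an information set. Hence~\eqref{eq:tv} gives
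\begin{equation}\label{eq:close}
|e(p,i)-e(p,i+1)|\leq(4q-1)\epsilon\qquad(p\in[n],\ i\in[n-1]).
\end{equation}

Now fix a history and let $p_i$ be the player who has role $i$ in it. Let $s$ be the tuple of rounded times of the separators, and $t^i$ that of the nodes of $p_i$. The construction of $W_n$ guarantees~\eqref{eq:sides}. Applying Lemma~\ref{lemm:zigzag} and taking expectations, we get
\[1\leq\sum_{i=1}^{n-1}(-1)^{i+1}\bigl(e(p_i,i)-e(p_{i+1},i+1)\bigr).\]
Add these inequalities over the $n$ histories. Each player has each role exactly once, so by~\eqref{eq:close}
\[n\leq\sum_{p=1}^n\sum_{i=1}^{n-1}(-1)^{i+1}\bigl(e(p,i)-e(p,i+1)\bigr)\leq n(n-1)(4q-1)\epsilon<n,\]
a contradiction.
\end{proof}

\begin{coro}\label{coro:main}
For every $r\geq1$ there are $\epsilon_r>0$ and a game with $r+3$ players, each with $r+2$ nodes per history, such that for $0<\epsilon\leq\epsilon_r$ every $\epsilon$-timing of the game uses time at least $\exp_2^r(1/\epsilon)$.
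\end{coro}
\begin{proof}
Take $\Gamma_{r+3}$ and $q=\lfloor 1/(4(r+2)\epsilon)\rfloor$. For all sufficiently small $\epsilon$ we have $q\geq3$ and $2^q\geq1/\epsilon$. By Theorem~\ref{theo:main}, the time used is at least $\exp_2^{r+1}(q)=\exp_2^r(2^q)\geq\exp_2^r(1/\epsilon)$.
\end{proof}

Since $r+3\leq16r+3$ and $r+2\leq3r$ for all $r\geq1$, this contains~\cite[Corollary 18]{JSC}. To have exactly $16r+3$ players, add players who never move.

\section{Two players and agendas}\label{sec:variants}

Taking $t^i=s_{-i}$ in Lemma~\ref{lemm:zigzag} shows that every random tuple $X_1<\dots<X_n$ with entries in $\seg{N}$ satisfies
\begin{equation}\label{eq:nof}
\sum_{i=1}^{n-1}\bigl|\E F(X_{-i})-\E F(X_{-(i+1)})\bigr|\geq1.
\end{equation}
By~\eqref{eq:tv}, some $\delta(X_{-i},X_{-(i+1)})$ then exceeds $1/(4(n-1)q)$, which recovers Jakobsen's lower bound~\cite{NoF} for random integers. The same inequality shows that tall towers do not need many players.

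Let $\Delta_n$ be the following game with two players, $A$ and $B$. Chance picks uniformly a word with $n$ letters $A$ and $n$ letters $B$, and the players have single-child nodes in that order. As before, the $j$th nodes of a player form an information set.

\begin{theo}\label{theo:two}
If $\epsilon\leq\frac{1}{16(n-1)q}$, then every $\epsilon$-timing of $\Delta_n$ uses time at least $4\exp_2^{n-2}(q)$.
\end{theo}
\begin{proof}
Suppose that all times are less than $N$, and let $X^w$ and $Y^w$ be the rounded-down times of $A$ and $B$ in history $w$. Fix a history $v$, and put $a_i=\E F(X^v_{-i})$, $b=\E F(Y^v_{-1})$ and $\eta=(4q-1)\epsilon$.

Given $i\in[n]$, form a word $w$ from $n-1$ blocks $AB,BA,AB,\dots$ by inserting one more $A$ so that it is the $i$th $A$, and one more $B$ at the front. The $j$th entries of $X^w_{-i}$ and $Y^w_{-1}$ are the times of the two letters of the $j$th block. As $F$ is alternating, $F(X^w_{-i})\leq F(Y^w_{-1})$. Taking expectations and using~\eqref{eq:tv} once for each player gives $a_i\leq b+2\eta$. The blocks $BA,AB,BA,\dots$ give $a_i\geq b-2\eta$ in the same way. Thus $|a_i-a_{i+1}|\leq4\eta$ for all $i<n$, and~\eqref{eq:nof} gives $1\leq4(n-1)\eta<1$, a contradiction.
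\end{proof}

As in Corollary~\ref{coro:main}, it follows that $\Delta_{r+3}$ needs time $\exp_2^r(1/\epsilon)$ for all sufficiently small $\epsilon$.

The bound of~\cite{JSC} is first proved there for \emph{agendas}, which are words made of players and separators. An \emph{$(\epsilon,\lambda)$-timing} of an agenda gives random real times to its symbols. Of the conditions imposed in~\cite[Definition 5]{JSC}, we need only the following.
\begin{enumerate}
\item The separators have non-negative times, each at least $1$ more than the one before.
\item A letter before a separator with time $x$ has time at most $x+\lambda$, and a letter after it has time at least $x-\lambda$.
\item The tuples of times of two players who occur equally often have total variation distance at most $\epsilon$.
\end{enumerate}

\begin{prop}\label{prop:agenda}
Replace each separator of $W_n$ by three consecutive separators. If $\lambda\leq1$ and $\epsilon\leq\frac{1}{4(n-1)q}$, then every $(\epsilon,\lambda)$-timing of the resulting agenda uses time at least $4\exp_2^{n-2}(q)$.
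\end{prop}
\begin{proof}
Suppose that all times are less than $N$, and replace each time $x$ by $\max(0,\lfloor x\rfloor)$. Let $s_m$ be the new time of the middle separator of the $m$th triple, and let $t^i$ be the new times of player $i$. By the first condition, $s_1<\dots<s_n$. By the first two conditions and $\lambda\leq1$, a letter before the $m$th triple has new time at most $s_m$, and a letter after it has new time at least $s_m$. So~\eqref{eq:sides} holds. Lemma~\ref{lemm:zigzag}, the third condition and~\eqref{eq:tv} now give $1\leq(n-1)(4q-1)\epsilon<1$, a contradiction.
\end{proof}

For $n=r+2$ and small $\epsilon$, taking $q=\lfloor 1/(4(r+1)\epsilon)\rfloor$ gives the bound $\exp_2^r\bigl(1/(8(r+1)\epsilon)\bigr)$, with $r+2$ players who occur $r+1$ times each. This strengthens~\cite[Theorem 17]{JSC}, which has $16r-13$ players occurring at most $3(r-1)$ times each, $\lambda=\epsilon^{1-1/r}/10$, and a constant multiple of $\epsilon^{-1/(r!(r-1)!)}$ at the top of the tower.\footnote{For $r=1$ the count $3(r-1)$ cannot be meant literally. The agenda used for that case in~\cite{JSC} has three occurrences per player, and ours has two.}

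\section{Conclusion}

The tower lower bound for timing games follows from the existence of a colouring of tuples that uses few colours, distinguishes each increasing tuple from its shift, and is monotone in each argument. The same colouring gives towers of every height with just two players.

We have considered only players with exact clocks. The lower bound is extended in~\cite{JSC} to clocks that can be distorted by a constant factor, and we have not reproved that extension. Is there a version of the score that tolerates such distortion? One can also ask about individual games. Can the height of the tower that a given game requires be read off from the way its information sets interleave?

\begin{thebibliography}{9}

\bibitem{CV}
R.~Cole and U.~Vishkin.
Deterministic coin tossing with applications to optimal parallel list ranking.
\emph{Information and Control}, 70(1):32--53, 1986.

\bibitem{CFS}
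D.~Conlon, J.~Fox, and B.~Sudakov.
An improved bound for the stepping-up lemma.
arXiv:0907.0283, 2009.

\bibitem{EH}
P.~Erd\H{o}s and A.~Hajnal.
On chromatic number of infinite graphs.
In \emph{Theory of Graphs (Proc.\ Colloq., Tihany, 1966)}, pages 83--98. Academic Press, 1968.

\bibitem{GST}
N.~Gravin, E.~Sun, and Z.~G. Tang.
Online ordinal problems: Optimality of comparison-based algorithms and their cardinal complexity.
arXiv:2204.01418, 2022.

\bibitem{NoF}
S.~K. Jakobsen.
A numbers-on-foreheads game.
arXiv:1502.02849, 2015.

\bibitem{JSC}
S.~K. Jakobsen, T.~B. S{\o}rensen, and V.~Conitzer.
Timeability of extensive-form games.
In \emph{Innovations in Theoretical Computer Science (ITCS)}, pages 191--199, 2016.
Statement numbers refer to arXiv:1502.03430 (February 2015).

\bibitem{PRW}
P.~Pudl\'ak, V.~R\"odl, and W.~J. Wesley.
A lower bound on the Ramsey number $R_k(k+1,k+1)$.
\emph{Advances in Combinatorics}, 2026:3. arXiv:2412.16637.

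\end{thebibliography}

\end{document}
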